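# Ergodic averages along the primes for all power-bounded operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the averages of $T^px$ over the primes $p\le N$ converge in norm for every power-bounded operator $T$ on a reflexive Banach space of nontrivial type. The proof gives an approximation in operator norm and, in superreflexive spaces, a variation inequality. These two estimates characterize nontrivial type and superreflexivity respectively. On $L^r$, $1<r<\infty$, we also obtain convergence along polynomials of primes. On general reflexive spaces convergence can fail, even for an invertible isometry. This answers three questions of Eisner and Lin.

## 1. Introduction

Let $T$ be an operator on a real or complex Banach space $X$ with $M=\sup_{n\ge0}\|T^n\|<\infty$. Write $[N]=\{1,\dots,N\}$, let $p$ always denote a prime, and put
$$A_N=\frac1{\pi(N)}\sum_{p\le N}T^p,\qquad G_N(f)=\frac1N\sum_{n\in[N]}f(n)T^n .$$
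Let $\Lambda$ be the von Mangoldt function and $\Lambda'$ its restriction to the primes.

### Known results

Eisner and Lin [EL, Theorems 4.3–4.5, 5.2, 5.6] proved that $A_Nx$ converges in norm in the following cases:

* $T$ is a Hilbert space contraction. Here they also allow polynomials of primes.
* $T$ is invertible on $L^r$, $1<r<\infty$, with $\sup_{n\in\mathbb Z}\|T^n\|<\infty$. By a remark of G. Cohen recorded there, a power-bounded quasi-isometry suffices.
* $T$ is a positive contraction, a Lamperti contraction or a Lamperti quasi-isometry of $L^r$.

Their $L^r$ results rest on the Bourgain–Wierdl pointwise theory (see [JOW]) and on the variation estimate of Zorin-Kranich [ZK].

For arbitrary power-bounded operators on Hilbert space, ter Elst and Müller [tEM] proved convergence along polynomials. Eisner and Müller [EM] extended this to many Hardy field sequences. For ordinary Cesàro averages, Avigad and Rute [AR] proved a variation inequality in spaces with modulus of convexity of power type, assuming that $T$ is power-bounded from below as well as from above. I know of no earlier theorem along the primes that covers all power-bounded operators, even on Hilbert space.

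Eisner and Lin ask whether the prime averages converge for all power-bounded operators on Hilbert space (Problem 4), and for power-bounded positive Lamperti operators on $L^r$ (Problem 5). In Problem 1 they also ask whether $G_N(\Lambda)x\to0$ for every flight vector of every weakly almost periodic operator. We show that the answers are yes, yes and no.

### New results

Let $\varepsilon_i$ be independent random signs. The space $X$ has *type* $\tau\in(1,2]$ if $\mathbb E\|\sum\varepsilon_ix_i\|\le C(\sum\|x_i\|^\tau)^{1/\tau}$ for all finite families $(x_i)$. It has *nontrivial type* if this holds for some $\tau>1$. Every superreflexive space, in particular $L^r$ for $1<r<\infty$, is reflexive and has nontrivial type. Put
$$P(y)=\prod_{p<y}p,\qquad \lambda_V(n)=\frac V{\varphi(V)}1_{(n,V)=1},\qquad \Lambda_w=\lambda_{P(w)} .$$

**Theorem A.** *Let $T$ be power-bounded on a reflexive space $X$ of nontrivial type. For every $x\in X$, the sequences $A_Nx$, $G_N(\Lambda)x$ and $G_N(\Lambda')x$ converge in norm to*
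$$\lim_{w\to\infty}\frac1{\varphi(W)}\sum_{b\in[W],\,(b,W)=1}T^bE_Wx,\qquad\text{where } W=P(w),\quad E_Wx=\lim_{L\to\infty}\frac1L\sum_{j=0}^{L-1}T^{Wj}x .$$
*More generally, this holds for every $x$ with relatively weakly compact orbit if $X$ is any space of nontrivial type, or if $X=L^1(\mu)$.*

In the next two theorems, "the shift" is the operator $TF(i)=F(i+1)$ on $\ell^2(\mathbb Z;X)$. This space has nontrivial type, or is superreflexive, exactly when $X$ has the same property.

**Theorem B.** *If $X$ has type $\tau\in(1,2]$, then for every power-bounded $T$ and every integer $w$ with $3\le w\le\log\log N$,*
$$\|A_N-G_N(\Lambda_w)\|\le C_{X,\tau}\,M^2\,w^{-(\tau-1)/(2\tau)} .$$
*If $X$ does not have nontrivial type, then for the shift $\lim_N\|A_N-G_N(\Lambda_w)\|=2$ for every $w$.*

**Theorem C.** *If $X$ is superreflexive, there are $s,C<\infty$, depending only on $X$ and $M$, such that for all $x\in X$ and all $2\le N_1<N_2<\cdots$,*
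$$\Big(\sum_i\|A_{N_{i+1}}x-A_{N_i}x\|^s\Big)^{1/s}\le C\|x\| .$$
*If $X$ is not superreflexive, the shift satisfies no such inequality.*

The next theorem concerns Pisier's *uniformly curved* spaces, defined in Section 6. They include Hilbert spaces, commutative and noncommutative $L^r$ for $1<r<\infty$, and their subspaces and quotients.

**Theorem D.** *Let $T$ be power-bounded on a uniformly curved space, and let $Q\in\mathbb Z[t]$ satisfy $Q(n)\ge0$ for $n\ge1$. Then*
$$\frac1N\sum_{n\in[N]}T^{Q(n)}x\qquad\text{and}\qquad\frac1{\pi(N)}\sum_{p\le N}T^{Q(p)}x$$
*converge in norm for every $x$.*

**Theorem E.** *There are a reflexive Banach lattice $X$, a positive invertible isometry $T$ with $T^n\to0$ in the weak operator topology, and a vector $x$ such that no subsequence of $A_Nx$, $G_N(\Lambda)x$ or $G_N(\Lambda')x$ converges in norm.*

The exponents in Theorems B and C are not optimized. I do not know whether Theorem D holds in every superreflexive space.

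The idea behind Theorems A–C is as follows. Sample $k$ random primes and translate them all by one random integer. Apart from congruence conditions, the resulting $k$-tuple is close in total variation to a tuple of independent random integers. The type inequality then applies. The sampling is in the spirit of Maurey's empirical method, and the congruence conditions are removed by the $W$-trick of Green and Tao.

## 2. Tools

We write $e(t)=e^{2\pi it}$ and use $\mathbb E$ for averages. In Sections 2–4 implied constants are absolute unless indicated. For standard facts on type and superreflexivity see [P2].

**The prime number theorem.** The estimates $\pi(N)\log N=N+O(N/\log N)$ and $\sum_{p\le N}\log p=N+O(N/\log N)$ give
$$\sum_{n\in[N]}\Big|\frac{1_{n\text{ prime}}}{\pi(N)}-\frac{\Lambda(n)}N\Big|\ll\frac1{\log N},\tag{1}$$
and the same with $\Lambda'$ in place of $\Lambda$.

**Exponential sums.** Put $z=z(N)=\exp((\log N)^{1/10})$, and let $c_0>0$ be a sufficiently small absolute constant. Call $(\chi,\beta)$ *exceptional at $N$* if $\chi$ is a primitive real character of conductor $q<z$ and
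$$L(\beta,\chi)=0,\qquad 1-c_0/\log z<\beta<1 .$$
By the Landau–Page theorem there is at most one such pair. The classical bound $1-\beta\gg q^{-1/2}(\log q)^{-2}$ implies
$$q\gg(\log N)^{1/10};\tag{2}$$
see [MV, Chapter 11] for both facts. If there is no exceptional pair, terms containing $\chi$ are omitted.

We use two estimates of Tao and Teräväinen. The first is [TT, Theorem 2.7] for the circle:
$$\sup_\theta\Big|\mathbb E_{n\in[N]}\Big(\Lambda(n)-\Lambda_z(n)\big(1-n^{\beta-1}\chi(n)\big)\Big)e(n\theta)\Big|\ll\exp\big(-(\log N)^{1/11}\big).\tag{3}$$
The second follows from [TT, Theorem 1.4], since the Gowers norm $U^{d+1}[N]$ controls correlations with polynomial phases of degree at most $d$. For each $d$,
$$\lim_{w\to\infty}\limsup_{N\to\infty}\ \sup_{g\in\mathbb R[t],\ \deg g\le d}\big|\mathbb E_{n\in[N]}(\Lambda-\Lambda_w)(n)e(g(n))\big|=0.\tag{4}$$

**The fundamental lemma of the sieve** [IK, Fundamental Lemma 6.3]. Let $2\le y\le L^{1/2}$. From $L$ consecutive integers, remove $\omega(p)\le\min(2,p-1)$ residue classes modulo each $p<y$. The proportion remaining is
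$$\Big(1+O\big(e^{-\log L/(2\log y)}\big)\Big)\prod_{p<y}\Big(1-\frac{\omega(p)}p\Big)+O(L^{-1/2}\log L).\tag{5}$$
In particular $\mathbb E_{n\in[N]}\Lambda_z(n)=1+O(1/z)$. Also $\Lambda_z\ll\log z$, by Mertens' theorem.

**Normalization.** In Sections 3–5, unless stated otherwise, we assume that $\|T^nx\|\le1$ for all $n\ge0$. Define
$$\rho_k=\sup_{n_1,\dots,n_k\ge0}\mathbb E\Big\|\frac1k\sum_{i=1}^k\varepsilon_iT^{n_i}x\Big\| .$$
Type $\tau$ gives $\rho_k\le C_{X,\tau}k^{1/\tau-1}$. Replacing $(T,x)$ by $(T^V,T^cx)$ preserves the normalization and increases neither $M$ nor $\rho_k$.

Write $C_L(S)=\frac1L\sum_{j=0}^{L-1}S^j$. If $f$ is $V$-periodic, then $G_{LV}(f)=C_L(T^V)G_V(f)$. If moreover $\mathbb E_{n\in[V]}|f(n)|\le1$ and $N\ge V$, it follows that
$$\big\|G_N(f)x-C_{\lfloor N/V\rfloor}(T^V)G_V(f)x\big\|\le 2V/N.\tag{6}$$

## 3. The sampling lemma

For $N$-periodic real functions $a,b$, put $r_{ab}(h)=\mathbb E_{n\in[N]}a(n+h)b(n)$.

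**Lemma 1.** *Let $a,b:\mathbb Z\to[0,B]$ be $N$-periodic with mean $1$. Let $k\ge1$ and $1\le H\le N$. Let $m,m'$ be independent and uniform on $\{0,\dots,H-1\}$, and put*
$$\Delta=\mathbb E_{m,m'}\big[r_{bb}^k\,(r_{aa}^k-r_{ab}^k-r_{ba}^k+r_{bb}^k)\big](m-m') .$$
*Then $\Delta\ge0$ and*
$$\|G_N(a-b)x\|\le2M\big(\rho_k+\sqrt\Delta\big)+2B(H-1)/N .$$

*Proof.* Put $u_n=T^nx$ and $y_m=\mathbb E_{n\in[N]}(a-b)(n+m)u_n$. Then
$$T^my_m=\frac1N\sum_{n=m+1}^{N+m}(a-b)(n)u_n,$$
which differs from $G_N(a-b)x$ by at most $2Bm/N$ in norm. Hence
$$\|G_N(a-b)x\|\le M\,\mathbb E_m\|y_m\|+2B(H-1)/N .$$

Give $\Omega=[N]^k\times[N]^k$ the uniform probability measure. At the point $(n_1,\dots,n_k,n_1',\dots,n_k')$ define
$$Z=\frac1k\sum_{i=1}^k(u_{n_i}-u_{n_i'}),\qquad F_a=\mathbb E_m\prod_{i=1}^ka(n_i+m)\,b(n_i'+m).$$
Define $F_b$ in the same way with $a$ replaced by $b$. For fixed $m$, the product defining $F_a$ is a probability density on $\Omega$ under which $Z$ has mean $y_m$. Therefore
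$$\mathbb E_m\|y_m\|\le\mathbb E_\Omega F_a\|Z\| .$$

The density $F_b$ is invariant under each swap $n_i\leftrightarrow n_i'$. So
$$\mathbb E_\Omega F_b\|Z\|=\mathbb E_\Omega F_b\,\mathbb E_\varepsilon\Big\|\frac1k\sum_i\varepsilon_i(u_{n_i}-u_{n_i'})\Big\|\le2\rho_k .$$
Expanding the square gives $\mathbb E_\Omega(F_a-F_b)^2=\Delta$. Since $\|Z\|\le2$, the Cauchy–Schwarz inequality gives $\mathbb E_\Omega F_a\|Z\|\le2\rho_k+2\sqrt\Delta$. ∎

**Lemma 2.** *Let $B\ge1$ and $0<\eta\le1$. Suppose that $f:[N]\to[-B,B]$ satisfies $\mathbb E|f|\le1$ and $|\mathbb E_{n\in[N]}f(n)e(jn/N)|\le\eta$ for all $j\in\mathbb Z$. Then for every $k\ge1$,*
$$\|G_N(f)x\|\le2M\rho_k+4M(4B)^k\eta^{1/4}.$$

*Proof.* Extend $f$ periodically and put
$$a=f^++1-\mathbb Ef^+,\qquad b=f^-+1-\mathbb Ef^- .$$
These functions have mean $1$ and values in $[0,2B]$, so all four correlations lie in $[0,2B]$. Also $a-b=f-\mathbb Ef$. By Parseval's identity on $\mathbb Z/N\mathbb Z$,
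$$\mathbb E_{h\in[N]}|r_{aa}(h)-r_{ab}(h)|^2\le\eta^2\,\mathbb Ea^2\le2B\eta^2 .$$

Take $H=\lceil\eta N\rceil$. The difference $m-m'$ lies in any given class modulo $N$ with probability at most $1/(\eta N)$. Hence
$$\mathbb E_{m,m'}|r_{aa}-r_{ab}|(m-m')\le(2B\eta)^{1/2}.$$
The same bound holds for $r_{ba}-r_{bb}$. It follows that
$$\Delta\le2k(2B)^{2k-1}(2B\eta)^{1/2}\le(4B)^{2k}\eta^{1/2}.$$
Since $|\mathbb Ef|\le\eta$, Lemma 1 gives
$$\|G_N(f)x\|\le2M\rho_k+2M(4B)^k\eta^{1/4}+4B\eta+\eta,$$
which implies the claim. ∎

## 4. Proofs of Theorems A and B

In Lemma 3 and Proposition 4, $N$ exceeds a suitable absolute constant, $w$ is an integer, and
$$3\le w\le(\log N)^{1/11},\qquad W=P(w),\qquad k=\lfloor\sqrt w\rfloor .$$
Thus $W\le4^w\le z$. For vectors $y,y'$ we write $y\approx y'$ to mean
$$\|y-y'\|\ll M(\rho_k+w^{-1/4}).$$

**Lemma 3.** *Let $V\le z^2$ be a multiple of $W$ whose prime factors are all less than $z$. Let $g$ be $V$-periodic with $|g|\le1$. Then $G_N(\Lambda_zg)x\approx G_N(\lambda_Vg)x$.*

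*Proof.* Put $L=\lfloor N/V\rfloor\ge N^{1/2}$. Fix $c\in[V]$ coprime to $V$, and let
$$\nu(j)=\prod_{p<z,\ p\nmid V}\frac p{p-1}\,1_{p\nmid Vj+c}.$$
Then $\Lambda_z(Vj+c)=\frac V{\varphi(V)}\nu(j)$ and $\nu\ll\log z$. Every prime in the product is at least $w\ge3$. For $h\ne0$ put
$$\mathfrak S(h)=\prod_{p\mid h,\ p\ge w}\frac p{p-1}\ \ge1.$$
By (5),
$$\mathbb E_{j\in[L]}\nu(j)=1+O(1/z),\qquad \mathbb E_{j\in[L]}\nu(j+m)\nu(j+m')\le\mathfrak S(m-m')+O(1/z)\quad(m\ne m').$$
Indeed, in the second average the local factor at $p$ is $p/(p-1)$ if $p\mid m-m'$, and is $p(p-2)/(p-1)^2\le1$ otherwise.

We apply Lemma 1 to $(T^V,T^cx)$ with period $L$. Take $H=\lceil L^{1/2}\rceil$ and $b=1$. Let $a$ be the $L$-periodic extension of $\nu|_{[L]}$, divided by its mean. Then $r_{ab}=r_{ba}=r_{bb}=1$, so
$$\Delta=\mathbb E_{m,m'}\,r_{aa}(m-m')^k-1 .$$
For $0\le m,m'<H$, periodization changes at most $H$ terms of the second average above. Hence
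$$r_{aa}(m-m')\le(1+O(1/z))\,\mathfrak S(m-m')\quad(m\ne m'),\qquad r_{aa}(0)\ll\log z .$$

Write $\mathfrak S(h)^k=\sum_{d\mid h}\gamma(d)$. Here $\gamma$ is multiplicative, is supported on squarefree products of primes $p\ge w$, and satisfies
$$0\le\gamma(p)=\Big(1+\frac1{p-1}\Big)^k-1\le\frac{2k}{p-1}\qquad(p\ge w),$$
because $k\le p-1$. Given $m$, at most $\lceil H/d\rceil-1\le H/d$ values $m'\ne m$ satisfy $d\mid m-m'$. Therefore
$$\mathbb E_{m,m'}1_{m\ne m'}\mathfrak S(m-m')^k\le\sum_d\frac{\gamma(d)}d\le\prod_{p\ge w}\Big(1+\frac{2k}{p(p-1)}\Big)\le\exp\Big(\frac{2k}{w-1}\Big).$$
The diagonal $m=m'$ contributes at most $H^{-1}(C\log z)^k\ll1/z$. Thus $\Delta\ll k/w\le w^{-1/2}$.

The boundary term in Lemma 1 and the normalization of $\nu$ each cost $O(1/z)$. We obtain
$$\mathbb E_{j\in[L]}(\nu(j)-1)T^{Vj+c}x\approx0 .$$
Multiply by $g(c)VL/(N\varphi(V))$ and sum over the $\varphi(V)$ choices of $c$. Both $\Lambda_z$ and $\lambda_V$ vanish on the other residue classes, so
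$$\frac1N\sum_{V<n\le V(L+1)}(\Lambda_z-\lambda_V)(n)g(n)T^nx\approx0 .$$
Changing the range of summation to $[N]$ costs $O(V\log z/N)$. ∎

Call an exceptional pair *small* if its conductor satisfies $q\le e^{w/20}$.

**Proposition 4.** *If there is no small exceptional pair at $N$, then*
$$A_Nx\approx G_N(\Lambda_w)x .$$
*If $(\chi,\beta)$ is a small exceptional pair at $N$ and $V=\operatorname{lcm}(W,q)$, then*
$$A_Nx\approx G_N(\Lambda_w)x-N^{\beta-1}G_N(\lambda_V\chi)x.\tag{7}$$

*Proof.* By (1), $A_Nx\approx G_N(\Lambda)x$. The function
$$f(n)=\Lambda(n)-\Lambda_z(n)\big(1-n^{\beta-1}\chi(n)\big)$$
satisfies $\mathbb E|f|\le4$ and $|f|\le4\log N$ on $[N]$. Since $k\le(\log N)^{1/22}$, we have
$$(4\log N)^k\exp\big(-\tfrac14(\log N)^{1/11}\big)\ll1/w .$$
So (3) and Lemma 2, applied to $f/4$, give $G_N(f)x\approx0$. Lemma 3 with modulus $W$ and $g=1$ gives $G_N(\Lambda_z)x\approx G_N(\Lambda_w)x$. This finishes the proof if there is no exceptional pair.

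Now let $(\chi,\beta)$ be exceptional, small or not. For $N/\log N\le n\le N$,
$$0\le n^{\beta-1}-N^{\beta-1}\le(1-\beta)\log\log N\ll1/w .$$
The smaller values of $n$ contribute $O(\log z/\log N)$ to the average of $\Lambda_z$. Hence
$$A_Nx\approx G_N(\Lambda_w)x-N^{\beta-1}G_N(\Lambda_z\chi)x .$$
Lemma 3 with $V=\operatorname{lcm}(W,q)$ and $g=\chi$ now gives (7).

It remains to show that $G_N(\lambda_V\chi)x\approx0$ when $q>e^{w/20}$. Write $V=qW'$, where $(q,W')=1$. Then
$$f_1:=\lambda_V\chi=\lambda_{W'}\cdot\frac q{\varphi(q)}\chi,\qquad \mathbb E_{n\in[V]}|f_1(n)|=1,\qquad |f_1|\le\frac V{\varphi(V)}\ll(\log q)^2 .$$
The normalized Fourier coefficients of $\lambda_{W'}$ have modulus at most $1$. By the Chinese remainder theorem and the evaluation of primitive Gauss sums, those of $f_1$ modulo $V$ have modulus at most $\sqrt q/\varphi(q)\ll q^{-1/3}$. Since $k\le\sqrt{20\log q}$,
$$(C\log^2q)^kq^{-1/12}\ll1/\log q\ll1/w .$$
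Lemma 2 on $[V]$ therefore gives $G_V(f_1)T^{jV}x\approx0$, uniformly in $j\ge0$. Average over $j$ and use (6). ∎

If $w\le\log\log N$, then $e^{w/20}\le(\log N)^{1/20}$. By (2) there is then no small exceptional pair for large $N$. Thus, in every Banach space,
$$\|A_Nx-G_N(\Lambda_w)x\|\ll M\big(\rho_{\lfloor\sqrt w\rfloor}+w^{-1/4}\big)\qquad(3\le w\le\log\log N).\tag{8}$$
Bounded values of $N$ are absorbed by the implied constant.

**Proof of Theorem A.** Let $x$ have relatively weakly compact orbit, which is automatic if $X$ is reflexive. Scale $x$ so that its orbit lies in the unit ball.

We claim that $\rho_k\to0$. This is clear if $X$ has nontrivial type. Suppose $X=L^1(\mu)$ and let $\epsilon>0$. By the Dunford–Pettis criterion there is $0\le g\in L^1$ such that each element of the orbit can be written $u'+u''$ with $|u'|\le g$ and $\|u''\|_1\le\epsilon$. The Cauchy–Schwarz inequality in the signs, applied pointwise, gives $\rho_k\le k^{-1/2}\|g\|_1+\epsilon$. This proves the claim.

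The mean ergodic theorem shows that $E_Wx$ exists. By (6), $G_N(\Lambda_w)x$ converges to $y_w:=G_W(\Lambda_w)E_Wx$. By (8),
$$\lim_{w\to\infty}\limsup_{N\to\infty}\|A_Nx-y_w\|=0 .$$
So $A_Nx$ is Cauchy, and $y_w$ converges to its limit. The statements for $\Lambda$ and $\Lambda'$ follow from (1). ∎

**Proof of Theorem B.** For a unit vector $x$, apply (8) to $x/M$. Then use $\rho_k\le C_{X,\tau}k^{1/\tau-1}$ and $(\tau-1)/(2\tau)\le1/4$.

Conversely, suppose $X$ does not have nontrivial type. By Pisier's theorem, for all $n$ and $\epsilon>0$ there are unit vectors $x_1,\dots,x_n$ with $\|\sum t_ix_i\|\ge(1-\epsilon)\sum|t_i|$ for all real $t_i$. Put $F(i)=x_i$ on $[n]$ and $F=0$ elsewhere. For the shift $T$ and any $\kappa:[N]\to\mathbb R$,
$$\Big\|\sum_j\kappa(j)(T^jF)(i)\Big\|\ge(1-\epsilon)\|\kappa\|_1\qquad(0\le i\le n-N).$$
Letting $n\to\infty$ and $\epsilon\to0$ gives $\|\sum_j\kappa(j)T^j\|=\|\kappa\|_1$. For fixed $w$, the coefficients of $A_N-G_N(\Lambda_w)$ have $\ell^1$ norm tending to $2$, because the primes have density zero. ∎

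## 5. Proof of Theorem C

Let $X$ be superreflexive. By Enflo's theorem we may renorm $X$ so that $X^*$ is uniformly convex. This changes $M$ by a factor depending only on $X$. In this section constants may depend on $X$ and $M$.

An *$\epsilon$-jump* of a sequence $(y_N)$ is a pair $N<N'$ with $\|y_{N'}-y_N\|>\epsilon$. Let $J_\epsilon(y_N)$ be the supremum of the lengths of chains of $\epsilon$-jumps $N_1<N_1'\le N_2<N_2'\le\cdots$.

We first treat Cesàro averages. The induction below is the one used by James and by V. and N. Gurarii for basic sequences in uniformly convex spaces.

**Lemma 5.** *There is $s_1=s_1(X,M)$ with the following property. If $\sup_{n\ge0}\|S^n\|\le M$, $\|y\|\le1$ and $0<\epsilon\le1$, then $J_\epsilon(C_L(S)y)\ll\epsilon^{-s_1}$.*

*Proof.* Write $C_L=C_L(S)$. For $K\le L$,
$$\|C_KC_L-C_L\|\le2MK/L,\qquad\|C_L-C_K\|\le2M(1-K/L).\tag{9}$$
By uniform convexity there is $\sigma\in[3/2,2)$ such that, for $u,v\in X^*$ and $t>0$,
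$$\|u\|,\|v\|\le t,\quad\|u-v\|\ge t/(4M)\quad\Longrightarrow\quad\|u+v\|\le\sigma t.\tag{10}$$

Let $J=2^\ell$ and $\Gamma=8\lceil M\rceil J$. Suppose that $L_i<L_i'$, for $i\in[J]$, are $\epsilon$-jumps which are *separated*, meaning $L_{i+1}\ge\Gamma^2L_i'$. Put $D_i=C_{L_i'}-C_{L_i}$ and $R_j=C_{\Gamma L_j'}$. These operators commute, and (9) gives
$$\|R_jD_i\|\le\frac1{2J}\quad(i\le j),\qquad\|R_jD_i-D_i\|\le\frac1{2J}\quad(i>j).\tag{11}$$
Choose unit functionals $\xi_i$ with $\xi_i(D_iy)=\|D_iy\|$, and put $\phi_i=D_i^*\xi_i$.

We claim that every sum of $2^h$ consecutive $\phi_i$ has norm at most $2M\sigma^h$. This is clear for $h=0$. Assume it for $h$, and put $t=2M\sigma^h\ge2$. Let $u$ and $v$ be the sums over two adjacent blocks of length $2^h$, the first ending at index $j$.

If $\|v\|\le t/2$, then $\|u+v\|\le3t/2\le\sigma t$. Otherwise, (11) gives $\|R_j^*(v-u)-v\|\le1/2\le t/4$. Hence $M\|v-u\|\ge t/4$, and (10) applies. This proves the claim.

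Evaluating $\sum_i\phi_i$ at $y$ gives $2^\ell\epsilon\le2M\sigma^\ell$. Now take the least $\ell$ for which this inequality fails. Then $J\ll\epsilon^{-s_0}$, where $s_0=\log2/\log(2/\sigma)$, and there is no separated chain of length $J$.

By (9), every $\epsilon$-jump $L<L'$ has $L'/L\ge1+\epsilon/(2M)$. So for a suitable $n\ll\epsilon^{-1}\log\Gamma$, keeping every $n$th jump of an arbitrary chain produces a separated chain. Hence $J_\epsilon(C_Ly)\le nJ\ll\epsilon^{-s_0-2}$. ∎

**Proof of Theorem C.** By homogeneity, it suffices to bound the variation by a constant when the orbit of $x$ lies in the unit ball. Let $0<\epsilon\le1$.

Since $X$ has nontrivial type, we can choose an integer $w\ll\epsilon^{-O(1)}$ with the following property. For all $N\ge N_0:=\lceil\exp(w^{11})\rceil$, Proposition 4 applies with error at most $\epsilon/10$, and $4z(N)^2/N\le\epsilon/10$.

For $N<N'$ we have $\|A_{N'}x-A_Nx\|\le2(1-\pi(N)/\pi(N'))$. So a chain of $\epsilon$-jumps within $[2,N_0]$ has length $O(\epsilon^{-1}\log N_0)=O(\epsilon^{-1}w^{11})$.

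Suppose $(\chi,\beta)$ is small and exceptional at some $N\ge N_0$. Then it is exceptional at every $N_*\in[N_0,N]$, because
$$q\le e^{w/20}<z(N_*),\qquad1-\beta<\frac{c_0}{\log z(N)}\le\frac{c_0}{\log z(N_*)} .$$
By uniqueness at $N_0$, at most one small pair occurs in $[N_0,\infty)$, and it occurs on an initial interval.

Thus $[N_0,\infty)$ splits into at most two intervals, on each of which Proposition 4 and (6) give
$$\|A_Nx-y_N+t_Ny_N'\|\le\epsilon/5,\qquad y_N=C_{\lfloor N/W\rfloor}(T^W)G_W(\Lambda_w)x .$$
On the interval with a small pair,
$$t_N=N^{\beta-1},\qquad y_N'=C_{\lfloor N/V\rfloor}(T^V)G_V(\lambda_V\chi)x .$$
On the other interval, $t_N=0$ and $y_N'=0$.

In both cases $t_N$ is monotone with values in $[0,1]$, and $\|y_N'\|\le1$. So within either interval, an $\epsilon$-jump of $A_Nx$ is an $\epsilon/5$-jump of one of $y_N$, $y_N'$, $t_N$. Lemma 5 applies to the first two sequences, and $J_{\epsilon/5}(t_N)\le5/\epsilon$. At most two jumps of a chain cross the division points.

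Altogether $J_\epsilon(A_Nx)\ll\epsilon^{-s_2}$ for some $s_2=s_2(X,M)$. All increments have norm at most $2$. So for $s>s_2$,
$$\sum_i\|A_{N_{i+1}}x-A_{N_i}x\|^s\le\sum_{j\ge0}2^{(1-j)s}J_{2^{-j}}(A_Nx)\ll1 .$$

Conversely, suppose $X$ is not superreflexive. By James's theorem, for every $n$ there are $x_1,\dots,x_n$ and $\xi_1,\dots,\xi_n$ in the unit balls of $X$ and $X^*$ with $\xi_j(x_i)=\frac121_{j\le i}$. Put $F(i)=x_i$ on $[n]$ and $F=0$ elsewhere. Let $N_h$ be the $2^h$th prime. For the shift,
$$\xi_{i+N_h+1}\big((A_{N_{h+1}}F-A_{N_h}F)(i)\big)=\tfrac14\qquad(0\le i\le n-N_{h+1}).$$
Hence $\|A_{N_{h+1}}F-A_{N_h}F\|\ge\|F\|/8$ whenever $N_{h+1}\le n/2$. The number of such $h$ tends to infinity with $n$, so no variation inequality holds. ∎

## 6. Proof of Theorem D

A space $X$ is *uniformly curved* [P1] if for every $\epsilon>0$ there is $\eta>0$ with the following property. Every operator that is contractive on $L^1$ and $L^\infty$, and has norm at most $\eta$ on $L^2$, has norm at most $\epsilon$ on $L^2(X)$. For $X=L^r$, $1<r<\infty$, this follows by complex interpolation with a Hilbert space. Pisier [P1] proved that uniformly curved spaces are superreflexive.

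For finitely supported $\kappa:\mathbb Z_{\ge0}\to\mathbb R$, put $\kappa(T)=\sum\kappa(n)T^n$ and $\hat\kappa(\theta)=\sum\kappa(n)e(n\theta)$. Uniform curvedness gives a function $\psi$, with $\psi(\eta)\to0$ as $\eta\to0$, such that convolution by $\kappa$ has norm at most $\psi(\eta)$ on $\ell^2(\mathbb Z;X)$ whenever $\|\kappa\|_1\le3$ and $\|\hat\kappa\|_\infty\le\eta$.

The next lemma is a one-sided form of Calderón's transference. A similar averaging over powers of $T$ is used in [tEM, EM].

**Lemma 6.** *Let $X$ be uniformly curved, $K,d\ge1$ and $\epsilon>0$. There is $\eta=\eta(X,M,K,d,\epsilon)>0$ such that $\limsup_N\|\kappa_N(T)\|\le\epsilon$ for every sequence $(\kappa_N)$ satisfying the following conditions.*

1. *For large $N$, $\kappa_N$ is supported in $[0,KN^d]$, $\|\kappa_N\|_1\le3$ and $\|\hat\kappa_N\|_\infty\le\eta$.*
2. *For all $0<t<1$, $\ \limsup_N\sum_{n<tN^d}|\kappa_N(n)|\le Kt^{1/d}$.*

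*Proof.* Let $\|x\|\le1$. Put $F(j)=T^jx$ for $0\le j\le KN^d$, and $F(j)=0$ otherwise. For $0\le m<tN^d$,
$$\kappa_N(T)x=T^m\sum_n\kappa_N(n)F(n-m)+\sum_{n<m}\kappa_N(n)T^nx .$$
As a function of $m$, the first sum has $\ell^2(\mathbb Z;X)$ norm at most $\psi(\eta)M(KN^d+1)^{1/2}$. Taking the quadratic mean over $0\le m<tN^d$ gives
$$\limsup_N\|\kappa_N(T)\|\le M^2(K/t)^{1/2}\psi(\eta)+MKt^{1/d}.$$
Choose $t$ first and then $\eta$. ∎

**Proof of Theorem D.** We may assume that $Q$ has degree $d\ge1$ and leading coefficient $c\ge1$. Fix $t\in(0,1)$. For large $N$ and $n\in[N]$ we have $Q(n)\le2cN^d$, and $Q(n)<tN^d$ implies $n\le2t^{1/d}N$. These facts give the support condition and condition 2 of Lemma 6, with $K=4c$, in both applications below. Fix $\epsilon>0$ and take the corresponding $\eta$.

*Averages over the integers.* Let $\mu_N$ be the law of $Q(n)$ for $n$ uniform in $[N]$. By Weyl's inequality (see [GT, §4]) there is an integer $R=R(\eta,d)$ such that
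$$|\hat\mu_N(\theta)|>\eta/2\quad\Longrightarrow\quad\operatorname{dist}(qc\theta,\mathbb Z)\le R/N^d\ \text{ for some }q\in[R].$$
Put $D=c\,R!$. Let $\nu_H$ be uniform on $\{0,D,\dots,(H-1)D\}$, and let $\kappa_N=\mu_N-\mu_N*\nu_H$.

Where $|\hat\mu_N|\le\eta/2$, we have $|\hat\kappa_N|\le\eta$. Elsewhere,
$$|\hat\kappa_N|\le|1-\hat\nu_H|\le2\pi H\,R!\,R/N^d .$$
So for each fixed $H$, Lemma 6 gives
$$\limsup_N\|\mu_N(T)(I-C_H(T^D))\|\le\epsilon .$$

By reflexivity, $C_H(T^D)x$ converges as $H\to\infty$ to a $T^D$-invariant vector $E_Dx$. Since $\|\mu_N(T)\|\le M$, we get
$$\limsup_N\|\mu_N(T)(x-E_Dx)\|\le\epsilon\|x\| .$$
The sequence $T^{Q(n)}E_Dx$ is periodic in $n$, so $\mu_N(T)E_Dx$ converges. As $\epsilon$ is arbitrary, $\mu_N(T)x$ is Cauchy.

*Averages over the primes.* Now take
$$\kappa_N=\mathbb E_{n\in[N]}(\Lambda-\Lambda_w)(n)\,\delta_{Q(n)} .$$
By (4) and the prime number theorem, Lemma 6 applies when $w$ is fixed and large enough. Thus $\limsup_N\|\kappa_N(T)\|\le\epsilon$.

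The averages $\mathbb E_{n\in[N]}\Lambda_w(n)T^{Q(n)}x$ converge, by the first part applied to the polynomials $j\mapsto Q(Wj+b)$, where $W=P(w)$ and $b\in[W]$. As $\epsilon$ is arbitrary, $\mathbb E_{n\in[N]}\Lambda(n)T^{Q(n)}x$ is Cauchy. Now apply (1). ∎

## 7. Proof of Theorem E

For each fixed $h\ge1$, the sieve bound (5) gives
$$\#\{p\le N:\ p+h\text{ is prime}\}\ll_hN/\log^2N=o(\pi(N)).$$
So there are integers $g_N\ge0$ with $g_N\to\infty$ such that, for every $N\ge2$, the set
$$\mathcal P_N=\{p\le N:\ (p,p+g_N]\text{ contains no prime}\}$$
has at least $\pi(N)/2$ elements. Distinct elements of $\mathcal P_N$ differ by more than $g_N$.

Let $\mathcal F$ be the family of all integer translates of all the sets $\mathcal P_N$. Its members are finite, and any two distinct integers lie together in only finitely many members.

Let $X_0$ be the completion of the finitely supported sequences on $\mathbb Z$ in the norm
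$$\|u\|_0=\sup_{F\in\mathcal F}\sum_{n\in F}|u_n| .$$
Its unit vectors $e_n$ have norm $1$.

We claim that $e_n\to0$ weakly as $|n|\to\infty$. From any infinite set of integers, choose distinct $n_1,n_2,\dots$ so that $n_j$ avoids the finitely many members of $\mathcal F$ containing two earlier terms. Then every member of $\mathcal F$ contains at most two of the $n_j$. So $\|\sum t_je_{n_j}\|_0\le2\max|t_j|$ for finite sums, and hence $\sum_j|\xi(e_{n_j})|\le2\|\xi\|$ for every $\xi\in X_0^*$. Thus $|\xi(e_n)|$ cannot be bounded away from zero on an infinite set, which proves the claim.

By Krein's theorem, the closed absolutely convex hull $\mathcal K$ of $\{e_n:n\in\mathbb Z\}$ is weakly compact. For $j\ge1$, let $\|\cdot\|_j$ be the gauge of $2^j\mathcal K+2^{-j}B_{X_0}$, where $B_{X_0}$ is the unit ball. By the theorem of Davis, Figiel, Johnson and Pełczyński [DFJP], the space
$$Y=\Big\{u\in X_0:\ \|u\|^2:=\sum_{j\ge1}\|u\|_j^2<\infty\Big\}$$
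is reflexive, embeds continuously in $X_0$, and contains $\mathcal K$ in its unit ball. Let $X$ be the closed span of the $e_n$ in $Y$.

Multiplication by any unimodular sequence maps each of $\mathcal K$ and $B_{X_0}$ onto itself. So $(e_n)$ is a $1$-unconditional basis of $X$, and $X$ is a reflexive Banach lattice. The operator $Te_n=e_{n+1}$ also maps both sets onto themselves, so it is a positive invertible isometry of $X$.

Every weak cluster point in $X$ of the bounded sequence $(e_n)_{n\ge0}$ has all coordinates zero. By reflexivity, $e_n\to0$ weakly in $X$. Hence $T^n\to0$ in the weak operator topology, and $A_Ne_0\to0$ weakly. On the other hand,
$$\|A_Ne_0\|_0\ge\frac{|\mathcal P_N|}{\pi(N)}\ge\frac12\qquad(N\ge2).$$
So $\|A_Ne_0\|$ is bounded away from zero, and no subsequence of $A_Ne_0$ converges in norm. By (1), the same holds for $G_N(\Lambda)e_0$ and $G_N(\Lambda')e_0$. ∎

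Here $T$ is weakly almost periodic and $e_0$ is a flight vector. This gives the negative answer to the question about $\Lambda$ and $\Lambda'$ in [EL, Problem 1].
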